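\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pt}{\mathrm{pt}}
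\newcommand{\ov}{\overline}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\begin{document}

\title[Rationality of Gromov-Witten varieties]
{Rationality and cohomological triviality of Gromov-Witten varieties in flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X=G/P$ be any flag variety. We show that the variety of rational
curves of a given degree through three general Schubert varieties has a
generically finite rational map to a projective space whose degree is a
Gromov-Witten invariant of $X$. We deduce a necessary and sufficient
condition for the theorem of Buch, Chaput, Mihalcea, and Perrin on
cominuscule spaces to hold for $X$: all maps from Gromov-Witten varieties
to projected Gromov-Witten varieties are cohomologically trivial if and
only if quantum multiplication by a point is multiplicity-free. In that
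case the general fibers are rational and the images have rational
singularities. This gives a uniform proof for cominuscule spaces and
extends the theorem to three infinite families of two-step flag varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected complex algebraic group and let
$X=G/P$ be one of its flag varieties. For an effective class
$d\in H_2(X;\Z)$, write $M_d=\ov{\mathcal M}_{0,3}(X,d)$ for the space of
stable maps, with evaluation maps $\ev_1,\ev_2,\ev_3$. A pair of opposite
Schubert varieties determines the Gromov-Witten variety
$M_d(X_u,X^v)=\ev_1^{-1}(X_u)\cap\ev_2^{-1}(X^v)$ and a surjection
\begin{equation}\label{eqn:res}
\ev_3: M_d(X_u,X^v)\to\Gamma_d(X_u,X^v)
\end{equation}
onto a subvariety of $X$, the \emph{projected Gromov-Witten variety}.

Buch, Chaput, Mihalcea, and Perrin \cite{BCMP18} showed that, for
cominuscule $X$, the variety $\Gamma_d(X_u,X^v)$ has rational singularities
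and \eqref{eqn:res} is \emph{cohomologically trivial}, that is,
$R(\ev_3)_*\cO=\cO$. The $K$-theoretic Gromov-Witten invariants can then be
computed on $X$ itself:
\begin{equation}\label{eqn:gw}
I_d([\cO_{X_u}],[\cO_{X^v}],\sigma)
=\chi_X\big([\cO_{\Gamma_d(X_u,X^v)}]\cdot\sigma\big).
\end{equation}
Their proof rests on the rationality of the varieties of curves through
three points, which was established by explicit constructions in
\cite{BM11,CP11}, and on the fact that $\Gamma_d(X_u,X^v)$ is a projected
Richardson variety. Related results are known for lines \cite{LM14},
incidence varieties \cite{Xu}, and symplectic Grassmannians of lines
\cite{BPX}. The recent proof of positivity in the quantum $K$-theory of all
flag varieties \cite{BCMP26} uses a vanishing theorem for an ideal sheaf.
It does not decide when Gromov-Witten varieties are rational or when
\eqref{eqn:res} is cohomologically trivial.

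We show that both questions are controlled by the ordinary quantum
cohomology ring $\QH(X)$. Our first result holds for every $X$ and every
degree. Let $Y\subset M_d$ be the variety of stable maps whose marked
points lie on general translates of $X_u$, $X_v$, and $X_w$. \emph{If $Y$
is not empty, then it has a generically finite rational map to
$\P^{\dim Y}$ whose degree is one of the coefficients of the quantum
product $[X_v]\star[X_w]$.} The largest coefficient of this product
therefore bounds the degree of irrationality of $Y$, for all $u$ and $d$ at
once. Theorem~\ref{thm:degree} is a stronger form, which also applies when
the Schubert varieties must be in special position for any curve to meet
them.

Our second result determines the range of validity of the theorem of
\cite{BCMP18}. \emph{The maps \eqref{eqn:res} are cohomologically trivial
for all $u$, $v$, and $d$ if and only if every Gromov-Witten invariant
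$I_d([X_u],[X^v],[\pt])$ is $0$ or $1$.} When this holds, their general
fibers are rational and their images have rational singularities. Thus
connectedness of the fibers of all these maps already forces their
rationality. Theorem~\ref{thm:main} proves this with a bound on the degree
and with any Schubert class in place of the point.

The point class of a cominuscule variety permutes the Schubert basis up to
powers of $q$, so we recover the rationality and triviality theorems of
\cite{BM11,CP11,BCMP18} without distinguishing cases. The criterion is also
satisfied by $\Fl(1,k;n)$, $\Fl(k,k+1;n)$, and $\Fl(k,n-1;n)$, although
their projected Gromov-Witten varieties need not be projected Richardson
varieties. It fails for every non-cominuscule variety of Picard rank one
and simply laced type. We do not obtain a complete list of the flag
varieties that satisfy it.

The proof lets the trivial $G$-bundle on $\P^1$ vary through Hecke
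modifications at a marked point. The idea that the affine Weyl group
relates curves of different degrees in this way underlies Peterson's
theorem and its $K$-theoretic version \cite{LS10,Kato}, as well as
Belkale's transformation formula \cite{Bel04}. We combine it with the
method of sweeping out a subvariety by minimal parabolic subgroups and
recording the degree of each sweep, which comes from the work of Knop
\cite{Knop} and Brion \cite{Bri03}. The induction in
Section~\ref{sec:ctriv} is modeled on Brion's theorem on multiplicity-free
subvarieties.

Section~\ref{sec:generic} contains a lemma about generic fibers. The main
theorems and their consequences are stated in Section~\ref{sec:gw}. We set
up Hecke modifications in Section~\ref{sec:hecke} and prove the two
theorems in Sections~\ref{sec:degree} and~\ref{sec:ctriv}.
Section~\ref{sec:point} tests the criterion on examples.

\section{Generic fibers}\label{sec:generic}

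All stacks are algebraic, quasi-separated, and locally of finite type over
$\C$. Let $\pi:\cY\to\cB$ be a morphism that is representable by schemes
and of finite type, with $\cY$ reduced and irreducible. Let
$\cZ\subset\cB$ be the closure of its image, with the reduced structure. A
\emph{generic fiber} of $\pi$ is the fiber $\cY_b$ over a field-valued
point $b:\Spec k\to\cZ$ that represents the generic point of $\cZ$. Such a
morphism $b$ is flat, so the generic points of $\cY_b$ map to the generic
point of $\cY$. The scheme $\cY_b$ is non-empty and equidimensional, and it
is reduced because the characteristic is zero. We write $R(\cY_b)$ for the
product of the function fields of its components.

\begin{defn}
The morphism $\pi$ has \emph{type} $(e,\mu)$ if, for every such $b$, the
ring $R(\cY_b)$ has dimension $\mu$ over some purely transcendental
subfield $k(t_1,\dots,t_e)$.
\end{defn}

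Here $e$ is the dimension of the generic fiber. If $e=0$, then $\mu$ is the
degree of $\cY\to\cZ$. If $e>0$, then $\mu$ is not unique.

Let $p:\cB\to\cB'$ be a smooth, proper, representable morphism whose
geometric fibers are projective lines. The \emph{line} through a $k$-point
$b$ of $\cB$ is $L=p^{-1}(p(b))$. It has a rational point, so
$L\cong\P^1_k$. We call $\cZ$ \emph{saturated} if $\cZ=p^{-1}(p(\cZ))$.

\begin{defn}
A second morphism $\pi^+:\cY^+\to\cB$ as above is a \emph{sweep} of $\pi$
along $p$ if the following holds for every $k$-point $b$ of $\cB$. For all
field extensions $k'/k$ there are bijections, natural in $k'$, between the
$k'$-points of $\cY^+_b$ and those of
$\cY\times_\cB(L\smallsetminus\{b\})$.
\end{defn}

\begin{lemma}\label{lemma:sweep}
Let $\pi$ have type $(e,\mu)$ and let $\pi^+$ be a sweep of $\pi$. Then the
closure of the image of $\pi^+$ is $\cZ^+=p^{-1}(p(\cZ))$.
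\smallskip

\noindent{\rm(a)} If $\cZ$ is saturated, then $\pi^+$ has type $(e+1,\mu)$.
\smallskip

\noindent{\rm(b)} Otherwise $\cZ\to p(\cZ)$ is generically finite of some
degree $m$, and $\pi^+$ has type $(e,m\mu)$.
\end{lemma}

\begin{proof}
The image of $\pi^+$ lies in the irreducible closed substack $\cZ^+$. It
contains the generic point of the line through a generic point of $\cZ$,
and this is the generic point of $\cZ^+$.

Let $b$ be a generic $k$-point of $\cZ^+$ and let $L$ be the line through
it. Then $\cY_L=\cY\times_\cB L$ is a generic fiber of $p\pi$. A natural
bijection on field-valued points induces a bijection on scheme-theoretic
points that preserves residue fields. The generic points of an
equidimensional scheme are those of maximal transcendence degree. Hence
$R(\cY^+_b)$ is the product of the residue fields at those generic points
of $\cY_L$ that do not lie over $b\in L$.

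Suppose that $\cZ$ is saturated. The generic point $\eta=\Spec k(t)$ of $L$
specializes to $b$, so it is also a generic point of $\cZ$. The map
$\cY\to\cZ$ is flat at the generic point of $\cY$. Therefore $\cY_L\to L$
is flat at each generic point of $\cY_L$, and all these points lie over
$\eta$. We obtain $R(\cY_b^+)=R(\cY_\eta)$, which has dimension $\mu$ over
a field $k(t)(t_1,\dots,t_e)$. This proves (a).

Suppose that $\cZ$ is not saturated. Then $S=\cZ\times_\cB L$ is a closed
subscheme of $L$ that misses $b$, so it is finite. It is a generic fiber of
$\cZ\to\cB'$. Thus $S$ is reduced of length $m$ over $k$, and each $s\in S$
is a generic point of $\cZ$. It follows that
$R(\cY_b^+)=\prod_{s\in S}R(\cY_s)$. The factor indexed by $s$ has
dimension $\mu$ over $k(s)(t_1,\dots,t_e)$, and hence dimension
$\mu\,[k(s):k]$ over $k(t_1,\dots,t_e)$. Summing over $s$ gives (b).
\end{proof}

\section{Gromov-Witten varieties}\label{sec:gw}

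Fix $T\subset B\subset P\subsetneq G$, where $T$ is a maximal torus and $B$
is a Borel subgroup, and put $F=G/B$. Let $W$ be the Weyl group, $w_0$ its
longest element, and $W^P$ the set of minimal representatives of $W/W_P$.
We identify $W^P$ with $W/W_P$. For $u\in W^P$ set $X_u^\circ=Bu.P$,
$X_u=\ov{X_u^\circ}$, and $X^u=w_0.X_{w_0u}$. We write $d'\leq d$ if $d-d'$
is effective.

The variety $M_d$ is projective with finite quotient singularities
\cite{FP97}, and it is irreducible \cite{KP01,Tho98}. For $u,v,w\in W^P$
define
\[
\bM_d(u,v,w)=\left\{(g_1B,g_2B,g_3B,f)\in F^3\times M_d\ \middle|\
\ev(f)\in g_1X_u\times g_2X_v\times g_3X_w\right\}.
\]
This is a locally trivial bundle over $M_d$ whose fiber is a product of
three Schubert varieties in $F$. It is therefore irreducible and has
rational singularities. Let
\begin{equation}\label{eqn:phi}
\varphi:\bM_d(u,v,w)\to Z_d(u,v,w)\subset F^3
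\end{equation}
be the projection onto its image in $F^3$. The fibers of $\varphi$ are the
three-point Gromov-Witten varieties. The cohomological invariant
$I_d([X_u],[X_v],[X_w])$ is the degree of $\varphi$ if $\varphi$ is
generically finite and $Z_d(u,v,w)=F^3$, and it is zero otherwise. The
following is our first main result.

\begin{thm}\label{thm:degree}
Let $X$ be any flag variety, let $u,v,w\in W^P$, and let $d\geq0$. Set
$Z=Z_d(u,v,w)$ and $e=\dim\bM_d(u,v,w)-\dim Z$. There exist $u'\in W^P$, a
degree $0\leq d'\leq d$, and an integer $\mu\geq1$ with the following
properties.
\smallskip

\noindent{\rm(a)} We have $Z_{d'}(u',v,w)=Z$, and $\bM_{d'}(u',v,w)\to Z$
is generically finite of degree $\mu$.
\smallskip

\noindent{\rm(b)} There is a dominant rational map
$\bM_d(u,v,w)\dashrightarrow Z\times\P^e$ over $Z$ of degree $\mu$.
\smallskip

\noindent{\rm(c)} The integer $\mu$ divides a non-zero invariant
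$I_{d'}([X_{u''}],[X_{v''}],[X_w])$ for some $u'',v''\in W^P$.
\end{thm}

When $Z=F^3$, part (a) says that $\mu=I_{d'}([X_{u'}],[X_v],[X_w])$.
Restricting the map in (b) to a general fiber gives the next statement.

\begin{cor}\label{cor:irr}
Let $Y=\ev^{-1}(g_1X_u\times g_2X_v\times g_3X_w)\subset M_d$ with
$g_1,g_2,g_3\in G$ general, and assume that $Y\neq\emptyset$. There is a
rational map $Y\dashrightarrow\P^{\dim Y}$, dominant on every component,
whose total degree is a coefficient of $[X_v]\star[X_w]$ in some degree
$d'\leq d$. In particular, $Y$ is irreducible and rational if none of these
coefficients exceeds one.
\end{cor}

For $d=0$ this bounds the degree of irrationality of a triple intersection
of Schubert varieties by a classical structure constant.

\begin{defn}
The class $[X_w]$ is \emph{multiplicity-free up to degree $d$} if
$I_{d'}([X_u],[X_v],[X_w])\leq1$ for all $u,v\in W^P$ and all
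$0\leq d'\leq d$. It is \emph{multiplicity-free} if this holds for every
$d$.
\end{defn}

\begin{thm}\label{thm:main}
Let $X$ be any flag variety, let $w\in W^P$, and let $d\geq0$. Consider the
maps $\varphi:\bM_{d'}(u,v,w)\to Z_{d'}(u,v,w)$ for all $u,v\in W^P$ and
$0\leq d'\leq d$. The following are equivalent.
\begin{enumerate}
\item The class $[X_w]$ is multiplicity-free up to degree $d$.
\item All these maps have connected general fibers.
\item All these maps have irreducible and rational general fibers.
\item All these maps are cohomologically trivial, and their images have
rational singularities.
\end{enumerate}
\end{thm}

We now derive the consequences for projected Gromov-Witten varieties.

\begin{cor}\label{cor:proj}
{\rm(a)} Assume that $\Gamma_d(X_u,X^v)\neq\emptyset$ and that one of the
classes $[X_u]$, $[X^v]$, $[\pt]$ is multiplicity-free up to degree $d$.
Then $\Gamma_d(X_u,X^v)$ has rational singularities, and the map
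\eqref{eqn:res} is cohomologically trivial with rational general fibers.
\smallskip

\noindent{\rm(b)} The maps \eqref{eqn:res} are cohomologically trivial for
all $u$ and $v$ in all degrees $d'\leq d$ if and only if $[\pt]$ is
multiplicity-free up to degree $d$.
\end{cor}

\begin{proof}
The three marked points play symmetric roles, so in the situation of (a),
Theorem~\ref{thm:main} applies to $\bM_d(u,w_0v,1)\to Z_d(u,w_0v,1)$. Pull
this map back along the smooth morphism $G\times F\to F^3$ given by
$(g,y)\mapsto(gB,gw_0B,g.y)$. The result coincides with the pullback of
\eqref{eqn:res} along the smooth surjection $G\times F\to F\to X$. Part (a)
follows by flat base change and smooth descent of rational singularities.
For the remaining implication in (b), note that a non-zero invariant
$I_{d'}([X_u],[X^v],[\pt])$ is the number of points in a general fiber of
\eqref{eqn:res}, and that a proper cohomologically trivial map has
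connected fibers.
\end{proof}

Let $\{\cO_w^\vee\}$ be the basis of $K(X)$ that is dual to
$\{[\cO_{X^w}]\}$ under the Euler characteristic pairing.

\begin{cor}\label{cor:sign}
Under the hypotheses of Corollary~\ref{cor:proj}{\rm(a)}, the identity
\eqref{eqn:gw} holds for all $\sigma\in K(X)$, and
\[
(-1)^{\ell(w)-\codim\Gamma_d(X_u,X^v)}\,
I_d([\cO_{X_u}],[\cO_{X^v}],\cO_w^\vee)\ \geq\ 0 .
\]
\end{cor}

\begin{proof}
The left side of \eqref{eqn:gw} equals
$\chi_X((\ev_3)_*[\cO_{M_d(X_u,X^v)}]\cdot\sigma)$ by \cite[\S4]{BM11}, so
\eqref{eqn:gw} follows from cohomological triviality. The invariants in the
inequality are then the Schubert coefficients of
$[\cO_{\Gamma_d(X_u,X^v)}]$. These alternate in sign for any subvariety
with rational singularities, by a theorem of Brion \cite{Bri02}.
\end{proof}

\section{Hecke modifications}\label{sec:hecke}

Let $\al_1,\dots,\al_r$ be the simple roots and $\theta$ the highest root.
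The letter $\om$ will run through the fundamental weights that are
characters of $P$. Let $V_\om$ be the irreducible representation with
highest weight vector $v_\om$, so that $X\subset\prod_\om\P(V_\om)$. The
group $H_2(X;\Z)$ is the quotient of the coroot lattice by the coroots of
the Levi subgroup of $P$, and a class $\delta$ is effective exactly when
$\langle\om,\delta\rangle\geq0$ for all $\om$. Fix $\la$ in the coroot
lattice with $\langle\al_i,\la\rangle=0$ for the simple roots of this Levi
subgroup and $\langle\al_i,\la\rangle>0$ for the other simple roots.

Fix distinct points $p_1,p_2,p_3\in\P^1$. Let $\cB$ be the stack of
$G$-bundles $E$ on $\P^1$ with a $B$-reduction at each $p_j$. The trivial
bundles form an open substack $[F^3/G]\subset\cB$. A section $\sigma$ of
$E/P\to\P^1$ determines, and is determined by, line subbundles
$\cL_\om\subset E\times^GV_\om$. Its \emph{degree} is the class
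$\delta\in H_2(X;\Z)$ with $\deg\cL_\om=-\langle\om,\delta\rangle$. This
class need not be effective. The $B$-reduction at $p_j$ divides the fiber
of $E/P$ over $p_j$ into Schubert cells.

Fix $v,w\in W^P$. A \emph{label} is a pair
$x=(u,\delta)\in W^P\times H_2(X;\Z)$. A section $\sigma$ has label $x$ if
it has degree $\delta$ and $\sigma(p_1)$ lies in the cell $X_u^\circ$. Let
\[
\pi_x:\cY(x)\to\cB
\]
be the stack of sections with label $x$ that lie in the cells $X_v^\circ$
and $X_w^\circ$ at $p_2$ and $p_3$. The morphism $\pi_x$ is representable
by schemes and of finite type. The stack of $P$-bundles of degree $\delta$
is smooth and connected \cite{DS95}, and $\cY(x)$ is a bundle over it with
smooth irreducible fibers. Hence $\cY(x)$ is smooth and irreducible. Let
$\cZ(x)$ be the closure of its image.

The pullback of $\cY(u,\delta)$ along the smooth morphism $F^3\to\cB$ is a
dense open subset of $\bM_\delta(u,v,w)$ if $\delta\geq0$, and is empty
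otherwise. In the first case $\cZ(u,\delta)$ pulls back to
$Z_\delta(u,v,w)$.

Let $t$ be a coordinate at $p_1$ and let $I\subset G(\C[[t]])$ be the
preimage of $B$. The affine root with finite part $\al$ and level $n$
corresponds to the root subgroup $c\mapsto U_\al(ct^n)$. The simple affine
roots are indexed by $0\leq i\leq r$. The one with index $0$ has level one
and finite part $\al_0=-\theta$. Let $U_i$, $s_i$, and $P_i\supset I$ be
the associated root subgroups, reflections, and minimal parahoric
subgroups. Enlarging the level structure at $p_1$ from $I$ to $P_i$ gives a
morphism $\cB\to\cB_i$ of algebraic stacks with fibers $P_i/I\cong\P^1$,
see \cite{Hei10}. Its fibers will be called \emph{$i$-lines}. To describe
the $i$-line through a point, trivialize $E$ on the formal disc at $p_1$ so
that the $B$-reduction is standard, and reglue by $\gamma\in P_i/I$. This
does not change $E$ away from $p_1$. Since $X$ is projective, a section of
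$E/P$ defined over a field gives a section at every point of the line.

To see how the label changes, choose generators of the line bundles
$\cL_\om$ on the affine line $\P^1\smallsetminus\{p_1\}$ and expand them at
$p_1$. This gives vectors $f_\om\in V_\om((t))$, which we consider up to
units of the power series ring. The vector $f_\om$ has a pole of order
$\langle\om,\delta\rangle$, and its leading coefficient represents
$\sigma(p_1)$. The group $I$ acts transitively on the formal arcs in $X$
centered in $X_u^\circ$. Therefore $\sigma$ has label $x=(u,\delta)$ if and
only if $(f_\om)$ is in the $I$-orbit of the tuple
\[
\hat x=(\hat x_\om),\qquad
\hat x_\om=t^{-\langle\om,\delta\rangle}\,u.v_\om .
\]
Regluing by $\gamma$ replaces $(f_\om)$ with $(\gamma^{-1}f_\om)$. The
affine Weyl group permutes the tuples $\hat x$, so it acts on labels. We
call $i$ an \emph{ascent} of $x=(u,\delta)$ if
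$\langle\al_i,u.\la\rangle>0$.

\begin{lemma}\label{lemma:hecke}
If $i$ is an ascent of $x$, then $\pi_{s_ix}$ is a sweep of $\pi_x$ along
$\cB\to\cB_i$. If $i$ is not an ascent of $x$, then $\cZ(x)$ is saturated
for $\cB\to\cB_i$.
\end{lemma}

\begin{proof}
Consider a section with label $x$ over any field, and choose the
trivialization so that $(f_\om)=\hat x$. The other points of the $i$-line
are given by $\gamma\in U_is_i$. If $\langle\al_i,u.\la\rangle\geq0$, then
$u^{-1}.\al_i$ is a root of $P$, so $U_i$ fixes $\hat x$. All other points
of the line then have label $s_ix$.

If $\langle\al_i,u.\la\rangle=0$, then the opposite root subgroup also
fixes $\hat x$. Hence $s_ix=x$, and the image of $\pi_x$ is a union of
$i$-lines. If $i$ is an ascent, then $s_ix\neq x$. A section with label
$s_ix$, normalized in the same way, acquires the label $x$ at
$\gamma=s_i$. By the first paragraph it does so at no other point of the
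line. This gives the bijections in the definition of a sweep. Finally, if
$\langle\al_i,u.\la\rangle<0$, then $i$ is an ascent of $s_ix$. In this
case $\pi_x$ is a sweep of $\pi_{s_ix}$, and $\cZ(x)$ is saturated by
Lemma~\ref{lemma:sweep}.
\end{proof}

\begin{lemma}\label{lemma:chain}
For every label $x$ there are labels $x_0,x_1,\dots,x_n=x$ such that
$\pi_{x_0}$ has type $(0,1)$, and each $x_{j+1}$ equals $s_ix_j$ for some
ascent $i$ of $x_j$.
\end{lemma}

\begin{proof}
Write $x=(u,\delta)$. For $N>0$ let $\tau$ be the translation
$t^{Nu.\la}$, so that $\tau x=(u,\delta-N\la)$. Conjugation by $\tau$ adds
$N\langle\al,u.\la\rangle$ to the level of an affine root with finite part
$\al$. Thus any positive affine root that $\tau$ makes negative has
$\langle\al,u.\la\rangle<0$. If $\tau=s_{i_n}\cdots s_{i_1}$ is a reduced
expression, then these roots have finite parts
$s_{i_1}\cdots s_{i_{j-1}}.\al_{i_j}$. It follows that $i_j$ is an ascent
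of $s_{i_j}\cdots s_{i_1}x$ for each $j$. This gives a chain of the
required kind from $x_0=\tau x$ to $x$.

It remains to show that $\pi_{x_0}$ has type $(0,1)$ for large $N$.
Consider the open substack of $\cY(x_0)$ where
\begin{equation}\label{eqn:hom}
\Hom\big(\cL_\om,(E\times^GV_\om)/\cL_\om\big)=0\quad\text{for all }\om .
\end{equation}
At such a point $\cL_\om$ is the only line subbundle of its degree, so the
point is alone in its geometric fiber. Since $\cY(x_0)$ is irreducible, we
only need to find one point that satisfies \eqref{eqn:hom}. Lift $\delta$
to an element $\nu$ of the coroot lattice. Take the $T$-bundle for which a
character $\chi$ gives a line bundle of degree
$\langle\chi,N\la-\nu\rangle$, and let $E$ be the induced $G$-bundle. The
tautological section of $E/P$ has degree $\delta-N\la$, and we can choose
$B$-reductions that put it in the required cells. The bundle
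$E\times^GV_\om$ splits according to the weights of $V_\om$, and $\cL_\om$
is the summand of weight $\om$. Every other weight $\chi$ satisfies
$\langle\om-\chi,\la\rangle>0$. For large $N$ the summand $\cL_\om$ has
larger degree than all others, which gives \eqref{eqn:hom}.
\end{proof}

We also need a way to compare degrees. Let $D_\om(x)\subset V_\om((t))$ be
the $\C[[t]]$-span of $I.\hat x_\om$, and write $y\preceq x$ if
$D_\om(y)\subset D_\om(x)$ for all $\om$.

\begin{lemma}\label{lemma:order}
Let $y=(u',\delta')$ and $x=(u,\delta)$ satisfy $y\preceq x$. Then
$\delta'\leq\delta$. If $i$ is an ascent of $x$, then $y\preceq s_ix$. If
$i$ is an ascent of both labels, then $s_iy\preceq s_ix$.
\end{lemma}

\begin{proof}
The largest order of a pole in $D_\om(x)$ is $\langle\om,\delta\rangle$,
which gives the first claim. Let $i$ be an ascent of $x$. Then $\hat x_\om$
is a highest weight vector for the group $\SL_2\subset P_i$, so it lies in
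the linear span of $U_is_i.\hat x_\om$. Since $P_i=I\cup Is_iU_i$, the
module $D_\om(s_ix)$ is the span of $P_i.\hat x_\om$, which is also the
span of $P_i.D_\om(x)$. The other two claims follow.
\end{proof}

\section{Rational maps to projective space}\label{sec:degree}

In a chain given by Lemma~\ref{lemma:chain}, each step either raises the
dimension of the generic fiber or enlarges the image. Omitting the steps of
the first kind produces an enumerative problem with the same image.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Apply Lemma~\ref{lemma:chain} to $x=(u,d)$. We construct labels $y_j$ and
integers $e_j,\mu_j$ such that
\begin{equation}\label{eqn:ind}
\begin{gathered}
y_j\preceq x_j,\qquad \cZ(y_j)=\cZ(x_j),\\
\pi_{y_j}\text{ has type }(0,\mu_j),\qquad
\pi_{x_j}\text{ has type }(e_j,\mu_j).
\end{gathered}
\end{equation}
Start with $y_0=x_0$, $e_0=0$, and $\mu_0=1$. Assume \eqref{eqn:ind} for
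$j$, and let $x_{j+1}=s_ix_j$.

If $\cZ(x_j)$ is saturated for $\cB\to\cB_i$, put $y_{j+1}=y_j$. By
Lemmas~\ref{lemma:hecke} and~\ref{lemma:sweep}(a) we have
$\cZ(x_{j+1})=\cZ(x_j)$, and $\pi_{x_{j+1}}$ has type $(e_j+1,\mu_j)$.

If $\cZ(x_j)=\cZ(y_j)$ is not saturated, then Lemma~\ref{lemma:hecke} shows
that $i$ is an ascent of $y_j$ as well. Put $y_{j+1}=s_iy_j$ and apply
Lemma~\ref{lemma:sweep}(b) to both $x_j$ and $y_j$. The new image and the
integer $m$ depend only on the old image, so they agree for the two labels.
We may therefore take $e_{j+1}=e_j$ and $\mu_{j+1}=m\mu_j$. In both cases
$y_{j+1}\preceq x_{j+1}$ by Lemma~\ref{lemma:order}, so \eqref{eqn:ind}
holds for $j+1$.

Write $y_n=(u',d')$ and $\mu=\mu_n$. Lemma~\ref{lemma:order} gives
$d'\leq d$. The stack $\cZ(y_n)=\cZ(x)$ meets the open substack of trivial
bundles, so $d'\geq0$ and $Z_{d'}(u',v,w)=Z$. The morphism
$\Spec\C(Z)\to\cB$ is a generic point of $\cZ(x)$, because $F^3\to\cB$ is
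smooth. At this point the two types in \eqref{eqn:ind} say that
$\C(\bM_{d'}(u',v,w))$ has degree $\mu$ over $\C(Z)$, and that
$\C(\bM_d(u,v,w))$ has degree $\mu$ over a field $\C(Z)(t_1,\dots,t_e)$.
This proves (a) and (b).

If $Z=F^3$, then (c) follows from (a). Suppose that $Z\neq F^3$. Any two
points of $F$ are joined by a chain of fibers of the projections
$F\to G/Q_i$, where $Q_1,\dots,Q_r\supset B$ are the minimal parabolic
subgroups. Since $Z$ is $G$-stable, it fails to be saturated for one of
these projections in the first or the second factor. The results of
Section~\ref{sec:hecke} hold equally at $p_2$. Lemmas~\ref{lemma:hecke}
and~\ref{lemma:sweep}(b) therefore allow us to replace $u'$ with $s_iu'$,
or $v$ with $s_iv$, for some $i\neq0$. This keeps $d'$ and $w$, keeps the
map generically finite, multiplies its degree by a positive integer, and
enlarges its image. After finitely many such steps the image is $F^3$, and
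the degree is the invariant required in (c).
\end{proof}

\section{Cohomological triviality}\label{sec:ctriv}

The next result reduces the cohomological triviality of the maps
\eqref{eqn:phi} to a statement about flags in general position.

\begin{prop}\label{prop:triv}
Fix $w\in W^P$ and $d\geq0$. Assume that, whenever $Z_d(u,v,w)=F^3$, the
general fiber $Y$ of \eqref{eqn:phi} has $H^0(Y,\cO_Y)=\C$ and
$H^j(Y,\cO_Y)=0$ for $j>0$. Then, for all $u,v\in W^P$, the map
\eqref{eqn:phi} is cohomologically trivial and $Z_d(u,v,w)$ has rational
singularities.
\end{prop}

\begin{proof}
Write $\bM=\bM_d(u,v,w)$ and $Z=Z_d(u,v,w)$, and let $\cC$ be the cone of
$\cO_Z\to R\varphi_*\cO_\bM$ in the derived category of $F^3$. We prove
that $\cC=0$ by descending induction on $\ell(u)+\ell(v)$. Let
$p:F^3\to G/Q_i\times F^2$ be the projection, for some $1\leq i\leq r$. We
claim that the support of $\cC$ is a union of fibers of $p$.

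If $X_u$ is $Q_i$-stable, then $\varphi$ is the pullback along $p$ of a map
to $G/Q_i\times F^2$, and the claim follows from flat base change.

Otherwise $s_iu$ is an element of $W^P$ of length $\ell(u)+1$, and the map
$Q_i\times^BX_u\to X_{s_iu}$ is birational. Let $\bM'\to F^3$ be the
pullback of $p\varphi$ along $p$. Then $\bM'$ is a $\P^1$-bundle over
$\bM$, and it maps birationally onto $\bM_d(s_iu,v,w)$ over $F^3$. Both
varieties have rational singularities, so this birational map is
cohomologically trivial. We also have $Z_d(s_iu,v,w)=p^{-1}(p(Z))$. Since
$p$ is faithfully flat, the induction hypothesis shows that the composition
\[
\cO_{p(Z)}\longrightarrow Rp_*\cO_Z\longrightarrow Rp_*R\varphi_*\cO_\bM
\]
is an isomorphism. The inclusions
$\cO_{p(Z)}\subset p_*\cO_Z\subset p_*\varphi_*\cO_\bM$ are therefore
equalities. Moreover $R^1p_*\cO_Z$ vanishes, being a quotient of
$R^1p_*\cO_{F^3}$. Thus both arrows are isomorphisms, and $Rp_*\cC=0$. By
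the semiorthogonal decomposition of a $\P^1$-bundle \cite{Orl92}, the
complex $\cC$ is a pullback along $p$ twisted by a line bundle. This proves
the claim.

The same argument applies to the second factor of $F^3$. The support of
$\cC$ is also $G$-stable, so it is either empty or all of $F^3$. The second
alternative requires $Z=F^3$, and then it contradicts our assumption, by
generic flatness and base change. Hence $\cC=0$. Finally, a theorem of
Kov\'acs \cite{Kov00} states that $Z$ has rational singularities whenever
$\bM$ does and $\cO_Z\to R\varphi_*\cO_\bM$ has a left inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). For each of the maps in question, Theorem~\ref{thm:degree}(c)
forces $\mu=1$, and then Theorem~\ref{thm:degree}(b) gives (3). Assume (3).
The general fibers have rational singularities, because the source does. A
projective rational variety with rational singularities satisfies the
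cohomological condition in Proposition~\ref{prop:triv}, so (4) holds.
Condition (4) implies (2) by Zariski's connectedness theorem. Finally, (2)
implies (1), since each non-zero invariant in (1) counts the points of a
general fiber.
\end{proof}

\section{Multiplication by a point}\label{sec:point}

We recall the Seidel formula \cite{Bel04,CMP09}. Let $Q$ be a cominuscule
maximal parabolic subgroup of $G$, and let $c\in W$ be the minimal
representative of $w_0W_Q$. For any flag variety $X$ of $G$ and any $u$,
the product $[X^c]\star[X^u]$ is a monomial in $q$ times $[X^{cu}]$. It
follows that $[X^{cu}]$ is multiplicity-free if and only if $[X^u]$ is.

If $X=G/Q$, then $X^c$ is a point. Corollary~\ref{cor:proj} thus applies to
every cominuscule variety in every degree, and Theorem~\ref{thm:main} with
$u=v=w=1$ gives the rationality of the general fibers of
$M_d\to\ev(M_d)$.

Now let $X$ be a partial flag variety of type A. Its \emph{special}
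Schubert classes are the Chern classes of the dual tautological subbundles
and of the tautological quotient bundles. The two kinds are exchanged by
passing to the dual vector space. All coefficients in the quantum Pieri
formula for these classes are zero or one \cite{CF99,Buc05}, so special
classes are multiplicity-free.

\begin{cor}\label{cor:twostep}
The conclusions of Corollaries~\ref{cor:proj}{\rm(a)} and~\ref{cor:sign}
hold for every non-empty $\Gamma_d(X_u,X^v)$ in each of the following
cases.
\smallskip

\noindent{\rm(a)} $X$ is any partial flag variety of type A, and $[X^v]$ is
special.
\smallskip

\noindent{\rm(b)} $X=\Fl(a,b;n)$ with $a=1$, $b=a+1$, or $b=n-1$, and $u$
and $v$ are arbitrary.
\end{cor}

\begin{proof}
Part (a) is immediate. For (b) we show that the point class is
multiplicity-free. By duality we may assume that $b=a+1$ or $b=n-1$. Encode
a coset $uW_P$ by the word whose $j$-th letter is $1$, $2$, or $3$ according
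as $u^{-1}(j)$ lies in $[1,a]$, $[a+1,b]$, or $[b+1,n]$. The elements $c$
above are the non-trivial powers of the cycle $(1\,2\cdots n)$, and they
act by rotating words. The point class has the word $3^{n-b}\,2^{b-a}\,1^a$.
Let $S_a\subset S_b$ be the tautological subbundles. If $b=a+1$, the word
rotates to $2\,1^a\,3^{n-b}$, which encodes $c_a(S_a^\vee)$. If $b=n-1$, it
rotates to $1^a\,3\,2^{b-a}$, which encodes $c_{b-a}(S_b^\vee)$. Both
classes are special.
\end{proof}

\begin{example}
Let $X=\Fl(1,2;3)$ and $d=(1,1)$. A unique curve of degree $d$ joins the
opposite points $1.B$ and $w_0.B$, so $\Gamma_d(1.B,w_0.B)$ is a curve. The
only Richardson variety that contains both points is $X$. Hence
Corollary~\ref{cor:twostep} cannot be obtained by identifying projected
Gromov-Witten varieties with projected Richardson varieties, as is done in
\cite{BCMP18}.
\end{example}

We end with an obstruction.

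\begin{prop}\label{prop:obstruction}
If $\langle\om,\theta^\vee\rangle\geq2$ for some fundamental weight $\om$
that is a character of $P$, then one of the maps \eqref{eqn:res} of degree
$d=\theta^\vee$ has disconnected general fibers.
\end{prop}

\begin{proof}
The integer $\int_dc_1(T_X)$ is the sum of $\langle\al,\theta^\vee\rangle$
over the roots $\al$ of the unipotent radical of $P$. The term $\al=\theta$
equals $2$. Any other term equals $1$ if $s_\theta.\al$ is negative, and
equals $0$ if not. Hence $\dim X_{s_\theta}=\int_dc_1(T_X)-1$. This is the
length condition in the quantum Chevalley formula \cite[Thm.~10.1]{FW04}.
That formula shows that $q^d\,[X_{s_\theta}]$ occurs with coefficient at
least $\langle\om,\theta^\vee\rangle$ in the product of $[\pt]$ with the
Schubert divisor of class $\om$. This coefficient is the number of points
in a general fiber of one of the maps \eqref{eqn:res}.
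\end{proof}

\begin{cor}
Let $G$ be simply laced and let $P$ be maximal. The maps \eqref{eqn:res}
are cohomologically trivial for all $u$, $v$, and $d$ if and only if $X$ is
cominuscule.
\end{cor}

\begin{proof}
In this case $\langle\om,\theta^\vee\rangle$ is the coefficient in $\theta$
of the simple root that defines $P$. It equals one exactly when $X$ is
cominuscule. Apply Corollary~\ref{cor:proj} and
Proposition~\ref{prop:obstruction}.
\end{proof}

\end{document}
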